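\documentclass[journal,twocolumn,10pt,letterpaper]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\SIR}{\mathtt{SIR}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\allowdisplaybreaks

\begin{document}

\title{A Counting Proof of the SIR Distribution of Maximum Ratio Combining under Spatial Interference Correlation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tanbourgi, Dhillon, Andrews and Jondral obtained the exact distribution of the signal-to-interference ratio ($\SIR$) for dual-antenna maximum ratio combining (MRC) in a Poisson field of interferers with Rayleigh fading. The known derivations use the probability generating functional, together with either Palm calculus or differentiation of a joint Laplace transform. We give a proof that needs none of these tools. In distribution, the two branch $\SIR$s are the smallest abscissa and the smallest ordinate of a single Poisson process in a quadrant. Reception succeeds exactly when an L-shaped region attached to the leftmost point is empty, and the probability of this event follows by summing the exponential series. The same picture gives the exact distribution and the low-density outage probability for any number of antennas.
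\end{abstract}

\section{Introduction}\label{sec:introduction}

An MRC receiver that knows the interference power at each antenna achieves the sum of the branch $\SIR$s. All antennas hear the same interferers, so the terms of this sum are dependent and its distribution is not a convolution. For two antennas, Rayleigh fading and a Poisson point process (PPP) of interferers, the distribution was determined in \cite[Theorem~1]{tanbourgi14a}. This paper gives an elementary proof of that theorem, in its original form and under its original assumptions.

\subsection{Related Work and Motivation}

The proof in \cite{tanbourgi14a} conditions on the interferer locations and on one branch $\SIR$. It differentiates an infinite product to obtain a conditional density, and rearranges the result into a sum of infinite products. This sum is averaged by the Campbell--Mecke formula, Slivnyak's theorem and the probability generating functional (PGFL).

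The extension to Nakagami fading in \cite{tanbourgi14b} expresses the integrand through derivatives of a joint Laplace transform. For Rayleigh fading, that transform is the joint tail of the branch $\SIR$s, which had been computed with the PGFL in \cite{haenggi12}. This transform route is the simplest earlier one known to us, especially if one conditions directly on the interference powers, as in \cite{koufos18}. It requires the PGFL, one differentiation under the expectation and another under the radial integral. For more than two antennas, bounds were given in \cite{tanbourgi14a} and an approximation in \cite{ghosh18}.

Both routes treat the interference as a sum over the interferers and then average its exponential. We instead replace the sum by a \emph{minimum} at the outset. The ingredients are classical, although we have not seen them used in this way for MRC. Competing exponential clocks underlie the shock models of \cite{marshall67}. Componentwise extremes of a PPP are standard in extreme value theory \cite{dehaan84}, as is keeping track of the points that attain them \cite{stephenson05,dombry13}. Our count is the finite-sample calculation behind the Mecke equation \cite[Chap.~4]{last17}. A transform-free computation of outage probabilities, through finite networks, appears in \cite{valenti14}.

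\subsection{Contributions and Outcomes}

{\em An elementary proof for two antennas.} Section~\ref{sec:two} reduces the theorem to a question about the leftmost point of a PPP. The whole proof consists of Lemma~\ref{lem:min} and Appendix~\ref{ap:two}. It uses no Palm distribution and no PGFL, and it never differentiates an expectation, an integral or an infinite product. It also explains the formula: one factor is an intensity and the other is a void probability.

{\em Consequences for more antennas.} The same count yields an exact expression for any number of antennas in Section~\ref{sec:general}. In Section~\ref{sec:applications}, the outage probability at low density is read off from the same point process.

\section{System Model}\label{sec:model}

The model is that of \cite{tanbourgi14a}. A receiver with $N$ antennas sits at the origin, at distance $d>0$ from its transmitter. The interferers form a stationary PPP $\Phi=\{\mathsf{x}_i\}\subset\mathbb{R}^2$ of density $\lambda>0$. The path loss exponent is $\alpha>2$, and there is no noise. At antenna $n$, the desired link has power gain $\mathsf{g}_n$ and the link from interferer $i$ has power gain $\mathsf{h}_{n,i}$. All gains are unit-mean exponential and are independent of each other and of $\Phi$. With $a(r)\triangleq d^{\alpha}r^{-\alpha}$, the $\SIR$ after combining is
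\begin{equation}\label{eq:sir}
\SIR\triangleq\sum_{n=1}^{N}\frac{\mathsf{g}_n}{\mathsf{I}_n},
\qquad
\mathsf{I}_n\triangleq\sum_{i}\mathsf{h}_{n,i}\,a(\|\mathsf{x}_i\|).
\end{equation}

We use two textbook facts about PPPs.

(F1) {\em Displacement} \cite[Chap.~5]{last17}. Replace each point $x$ of $\Phi$, independently of the others, by a random point of $(0,\infty)^N$ with law $Q_x$. The new points form a PPP with mean measure $\nu(A)=\lambda\int_{\mathbb{R}^2}Q_x(A)\dd x$.

(F2) {\em Finite windows} \cite[Chap.~3]{last17}. In a set $W$ with $m=\nu(W)\in(0,\infty)$, a PPP with mean measure $\nu$ has a Poisson number of points with mean $m$. Given their number, these points are independent with law $\nu/m$ on $W$.

{\em Notation:} Random variables are set in sans-serif type, and $(z)^+\triangleq\max\{z,0\}$. We abbreviate probability density function by PDF and complementary cumulative distribution function by CCDF.

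\section{Characterization of the $\SIR$}\label{sec:sir}

\subsection{Exact Distribution of the $\SIR$ for $N=2$}\label{sec:two}

The result to be proved is the following.

\begin{theorem}[Tanbourgi, Dhillon, Andrews and Jondral \cite{tanbourgi14a}]\label{thm:two}
For $N=2$ and every $T\geq0$,
\begin{align}
\PP(\SIR\geq T)&=2\pi\lambda\int_0^\infty C(z,T)\int_0^\infty
\frac{r^{-\alpha+1}d^{\alpha}}{(1+zr^{-\alpha}d^{\alpha})^2}\notag\\
&\qquad\times\frac{1}{1+r^{-\alpha}d^{\alpha}(T-z)^+}\dd r\dd z,\label{eq:two}
\end{align}
where
\begin{align}
C(z,T)&\triangleq\exp\bigg\{-2\pi\lambda\int_0^\infty r\,
\bigg(1-\frac{1}{1+zr^{-\alpha}d^{\alpha}}\notag\\
&\qquad\qquad\times\frac{1}{1+r^{-\alpha}d^{\alpha}(T-z)^+}\bigg)\dd r\bigg\}.\label{eq:C}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{ap:two}.
\end{IEEEproof}

The idea of the proof is to give every interferer its own copy of the desired link. Let $\mathsf{g}_{n,i}$ be further unit-mean exponential variables, independent of each other and of everything else, and put
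\begin{equation}\label{eq:u}
\mathsf{u}_{n,i}\triangleq\frac{\mathsf{g}_{n,i}}{\mathsf{h}_{n,i}\,a(\|\mathsf{x}_i\|)}.
\end{equation}
This is the $\SIR$ at antenna $n$ of a copy that is disturbed by interferer $i$ alone.

\begin{lemma}\label{lem:min}
The vectors $(\mathsf{g}_n/\mathsf{I}_n)_{n=1}^N$ and $(\inf_i\mathsf{u}_{n,i})_{n=1}^N$ have the same law. Given $\Phi$, the $\mathsf{u}_{n,i}$ are independent, with CCDF and PDF
\begin{equation}\label{eq:Ff}
\bar F_r(s)=\frac{1}{1+s\,a(r)},\qquad f_r(s)=\frac{a(r)}{(1+s\,a(r))^2},
\end{equation}
where $r=\|\mathsf{x}_i\|$.
\end{lemma}
\begin{IEEEproof}
Condition on $\Phi$ and on all $\mathsf{h}_{n,i}$. Both vectors then have independent components, and for $s>0$ the conditional probabilities satisfy
\begin{align*}
\PP\big(\inf_i\mathsf{u}_{n,i}\geq s\big)
&=\prod_i e^{-s\,\mathsf{h}_{n,i}a(\|\mathsf{x}_i\|)}\\
&=e^{-s\mathsf{I}_n}=\PP(\mathsf{g}_n/\mathsf{I}_n\geq s).
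\end{align*}
Given only $\Phi$, different $\mathsf{u}_{n,i}$ depend on different gains. Averaging a single factor of the product over $\mathsf{h}_{n,i}$ gives \eqref{eq:Ff}.
\end{IEEEproof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!25] (0,0)--(5.6,0)--(5.6,1.8)--(1.2,1.8)--(1.2,4.2)--(0,4.2)--cycle;
\draw[->] (0,0)--(5.9,0) node[right] {$u$};
\draw[->] (0,0)--(0,4.5) node[above] {$v$};
\draw (1.2,4.2)--(1.2,1.8)--(5.6,1.8);
\draw[dashed] (0,3) node[left] {$T$}--(3,0) node[below] {$T$};
\draw[dotted] (1.2,1.8)--(1.2,0) node[below] {$z$};
\draw[dotted] (1.2,1.8)--(0,1.8) node[left] {$T-z$};
\node at (4.3,0.9) {$L_z$};
\foreach \x/\y in {1.2/3.3,2.1/2.4,2.9/3.6,3.8/2.1,4.6/3.0,5.1/3.8}
  \fill (\x,\y) circle (1.8pt);
\draw (1.2,3.3) circle (4pt);
\end{tikzpicture}
\caption{Interferer $i$ is drawn at $(\mathsf{u}_{1,i},\mathsf{u}_{2,i})$. If the leftmost point has abscissa $z$, the two minima add up to at least $T$ exactly when the shaded region $L_z$ is empty.}
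\label{fig:L}
\end{figure}

\begin{remark}[Meaning of the formula]
In Fig.~\ref{fig:L}, $C(z,T)$ is the probability that $L_z$ is empty. The inner integral of \eqref{eq:two}, multiplied by $2\pi\lambda$, is the intensity of points on the vertical edge of $L_z$.
\end{remark}

\begin{remark}[Dominant interferers]
With the same $\mathsf{g}_n$ for all $i$ in \eqref{eq:u}, the minimum would be the usual dominant-interferer upper bound on the branch $\SIR$. Drawing the desired gain afresh for each interferer turns this bound into an identity in law.
\end{remark}

\subsection{Exact Distribution of the $\SIR$ for Arbitrary $N$}\label{sec:general}

With more antennas, the only new feature is that one interferer may attain several of the minima. For $\mathbf{z}=(z_1,\ldots,z_{N-1})$, put $z_N\triangleq(T-z_1-\cdots-z_{N-1})^+$. For nonempty $B\subseteq\{1,\ldots,N-1\}$, let $B^{c}\triangleq\{1,\ldots,N\}\setminus B$. Define
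\begin{align}
\mu(\mathbf{z})&\triangleq2\pi\lambda\int_0^\infty\Big(1-\prod_{n=1}^N\bar F_r(z_n)\Big)\,r\dd r,\\
\rho_B(\mathbf{z})&\triangleq2\pi\lambda\int_0^\infty\prod_{n\in B}f_r(z_n)\prod_{n\in B^{c}}\bar F_r(z_n)\,r\dd r.
\end{align}

\begin{proposition}\label{prop:general}
For $N\geq2$ and $T\geq0$,
\begin{equation}\label{eq:general}
\PP(\SIR\geq T)=\int_{(0,\infty)^{N-1}}\!\!e^{-\mu(\mathbf{z})}
\sum_{\mathcal{P}}\prod_{B\in\mathcal{P}}\rho_B(\mathbf{z})\dd\mathbf{z},
\end{equation}
where $\mathcal{P}$ runs over the partitions of $\{1,\ldots,N-1\}$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{ap:general}.
\end{IEEEproof}

For $N=2$ there is only one partition, and \eqref{eq:general} is \eqref{eq:two}. The sum over partitions has the form familiar from max-stable likelihoods \cite{stephenson05,dombry13}. Because the outer integral has dimension $N-1$, the expression is convenient to evaluate only for small $N$.

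\section{Applications}\label{sec:applications}

Lemma~\ref{lem:min} also shows how the outage probability scales with $\lambda$. In a sparse network, an outage is almost always caused by one interferer that attains all $N$ minima.

\begin{proposition}\label{prop:scaling}
Fix $N\geq1$ and $T>0$. As $\lambda\to0$, we have $\PP(\SIR<T)=\kappa\lambda+O(\lambda^2)$, where
\begin{equation}
\kappa\triangleq\pi d^2T^{\frac{2}{\alpha}}\,
\EE\bigg[\Big(\sum_{n=1}^N\frac{\mathsf{g}_{n,1}}{\mathsf{h}_{n,1}}\Big)^{-\frac{2}{\alpha}}\bigg]\in(0,\infty).
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{ap:scaling}.
\end{IEEEproof}

\begin{remark}[Diversity order]
It follows that $\log\PP(\SIR<T)/\log\lambda\to1$ for every $N$. This was proved for $N=2$ in \cite[Theorem~2]{tanbourgi14a} and conjectured there for larger $N$. The value one can also be deduced from the asymptotic bounds in that paper; Proposition~\ref{prop:scaling} adds the exact constant.
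\end{remark}

\section{Conclusion}\label{sec:conclusion}

Under Rayleigh fading, the branch $\SIR$s in a Poisson network are jointly distributed as the coordinatewise minima of one PPP. The dual-antenna formula of \cite{tanbourgi14a} then follows by asking which of finitely many independent points is leftmost. The transform route is also brief if the PGFL and its two differentiations are taken for granted. The gain here is that one exponential series replaces all three, and that each factor of the result has a direct meaning. The argument relies on the desired gains being exponential, and so does not cover the Nakagami model of \cite{tanbourgi14b}.

\appendix

\subsection{Proof of Theorem~\ref{thm:two}}\label{ap:two}

Put $\mathsf{U}\triangleq\inf_i\mathsf{u}_{1,i}$ and $\mathsf{V}\triangleq\inf_i\mathsf{u}_{2,i}$. By Lemma~\ref{lem:min}, $\SIR$ has the law of $\mathsf{U}+\mathsf{V}$. By (F1), the points $(\mathsf{u}_{1,i},\mathsf{u}_{2,i})$ form a PPP in $(0,\infty)^2$ whose mean measure $\nu$ has density $2\pi\lambda\int_0^\infty f_r(u)f_r(v)\,r\dd r$. For $z>0$, let
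\[
L_z\triangleq\{(u,v):u<z\ \text{or}\ v<(T-z)^+\}.
\]
Integrating the density over $L_z$, and over the half-line $u=z$, $v\geq(T-z)^+$, gives respectively
\begin{align*}
\mu(z)&\triangleq2\pi\lambda\int_0^\infty\big(1-\bar F_r(z)\,\bar F_r((T-z)^+)\big)\,r\dd r,\\
\rho(z)&\triangleq2\pi\lambda\int_0^\infty f_r(z)\,\bar F_r((T-z)^+)\,r\dd r.
\end{align*}
By \eqref{eq:Ff}, the right-hand side of \eqref{eq:two} is $\int_0^\infty\rho(z)e^{-\mu(z)}\dd z$.

Fix $M>T$. The window $W\triangleq\{u<M\ \text{or}\ v<M\}$ contains $L_z$ for all $z<M$. Its mass $m\triangleq\nu(W)$ is finite, because $1-\bar F_r(M)^2\leq\min\{1,2Ma(r)\}$ and $\alpha>2$.

The event $E_M\triangleq\{\mathsf{U}<M,\ \mathsf{U}+\mathsf{V}\geq T\}$ occurs exactly when some point $(z,v)$ has $z<M$ and $v\geq(T-z)^+$, and all other points in $W$ avoid $L_z$. Such a point is leftmost, hence almost surely unique. If $W$ holds $k$ points, any of the $k$ may play this role. Thus (F2) gives
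\begin{align*}
\PP(E_M)&=\sum_{k=1}^\infty\frac{e^{-m}m^k}{k!}\,k\int_0^M\frac{\rho(z)}{m}\Big(1-\frac{\mu(z)}{m}\Big)^{k-1}\!\dd z\\
&=\int_0^M\rho(z)\,e^{-m}e^{m-\mu(z)}\dd z,
\end{align*}
where the sum is taken inside the integral since its terms are nonnegative. As $\Phi$ is almost surely nonempty, $\mathsf{U}<\infty$, and letting $M\to\infty$ proves \eqref{eq:two}.\qed

\subsection{Proof of Proposition~\ref{prop:general}}\label{ap:general}

Let $\nu$ be the mean measure of the PPP of vectors $(\mathsf{u}_{1,i},\ldots,\mathsf{u}_{N,i})$. Fix $M>T$ and put $W_M\triangleq\{\min_n u_n<M\}$. Its mass $m$ is finite, since $1-\bar F_r(M)^N\leq\min\{1,NMa(r)\}$.

Consider the event that the first $N-1$ minima $z_1,\ldots,z_{N-1}$ are below $M$ and the last minimum is at least $z_N$. Almost surely, each of the first $N-1$ minima is attained by exactly one point, which lies in $W_M$. Grouping the antennas by this point gives a partition $\mathcal{P}$ of $\{1,\ldots,N-1\}$.

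Fix $\mathcal{P}$, with $j$ blocks, and suppose that $W_M$ holds $k\geq j$ points. Distinct points can be assigned to the blocks in $k!/(k-j)!$ ways. The point of block $B$ must have coordinate $z_n$ for $n\in B$ and coordinate at least $z_n$ for $n\in B^{c}$. It therefore contributes the density factor $\rho_B(\mathbf{z})/m$. Each of the other $k-j$ points must avoid the set $\{u_n<z_n\ \text{for some}\ n\leq N\}$, which lies in $W_M$ and has mass $\mu(\mathbf{z})$. By (F2), the partition contributes the integral over $(0,M)^{N-1}$ of
\begin{align*}
&\sum_{k=j}^\infty\frac{e^{-m}m^k}{(k-j)!}\Big(1-\frac{\mu(\mathbf{z})}{m}\Big)^{k-j}\prod_{B\in\mathcal{P}}\frac{\rho_B(\mathbf{z})}{m}\\
&\qquad=e^{-\mu(\mathbf{z})}\prod_{B\in\mathcal{P}}\rho_B(\mathbf{z}).
\end{align*}
Summing over $\mathcal{P}$, letting $M\to\infty$ and applying Lemma~\ref{lem:min} gives \eqref{eq:general}.\qed

\subsection{Proof of Proposition~\ref{prop:scaling}}\label{ap:scaling}

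We keep the notation of Appendix~\ref{ap:general} and put $A\triangleq\{u_1+\cdots+u_N<T\}\subset W_T$. By \eqref{eq:u}, the point of interferer $i$ lies in $A$ exactly when
\[
\|\mathsf{x}_i\|^2<d^2T^{\frac{2}{\alpha}}\Big(\sum_{n=1}^N\frac{\mathsf{g}_{n,i}}{\mathsf{h}_{n,i}}\Big)^{-\frac{2}{\alpha}}.
\]
Hence $\nu(A)=\kappa\lambda$, which is positive and at most $\nu(W_T)<\infty$.

If $A$ holds a point, the minima add up to less than $T$. Conversely, if they add up to less than $T$, each is attained in $W_T$. In that case either one point attains them all and so lies in $A$, or $W_T$ holds at least two points. Therefore
\[
1-e^{-\kappa\lambda}\leq\PP(\SIR<T)\leq\kappa\lambda+\tfrac12\nu(W_T)^2.
\]
Since $\nu(W_T)$ is proportional to $\lambda$, the claim follows.\qed

\begin{thebibliography}{11}

\bibitem{tanbourgi14a}
R.~Tanbourgi, H.~S. Dhillon, J.~G. Andrews, and F.~K. Jondral, ``Effect of spatial interference correlation on the performance of maximum ratio combining,'' \emph{IEEE Trans. Wireless Commun.}, vol.~13, no.~6, pp.~3307--3316, 2014, arXiv:1307.6373.

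\bibitem{tanbourgi14b}
R.~Tanbourgi, H.~S. Dhillon, J.~G. Andrews, and F.~K. Jondral, ``Dual-branch MRC receivers under spatial interference correlation and Nakagami fading,'' \emph{IEEE Trans. Commun.}, vol.~62, no.~6, pp.~1830--1844, 2014, arXiv:1312.5938.

\bibitem{haenggi12}
M.~Haenggi, ``Diversity loss due to interference correlation,'' \emph{IEEE Commun. Lett.}, vol.~16, no.~10, pp.~1600--1603, 2012.

\bibitem{koufos18}
K.~Koufos and C.~P. Dettmann, ``Performance of a link in a field of vehicular interferers with hardcore headway distance,'' arXiv:1810.00959, 2018.

\bibitem{ghosh18}
A.~Ghosh and H.~S. Dhillon, ``Performance analysis of MRC under spatially correlated interference using mixture-based method,'' arXiv:1809.02405, 2018.

\bibitem{marshall67}
A.~W. Marshall and I.~Olkin, ``A multivariate exponential distribution,'' \emph{J. Amer. Statist. Assoc.}, vol.~62, pp.~30--44, 1967.

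\bibitem{dehaan84}
L.~de~Haan, ``A spectral representation for max-stable processes,'' \emph{Ann. Probab.}, vol.~12, no.~4, pp.~1194--1204, 1984.

\bibitem{stephenson05}
A.~Stephenson and J.~Tawn, ``Exploiting occurrence times in likelihood inference for componentwise maxima,'' \emph{Biometrika}, vol.~92, no.~1, pp.~213--227, 2005.

\bibitem{dombry13}
C.~Dombry and F.~Eyi-Minko, ``Regular conditional distributions of max infinitely divisible processes,'' arXiv:1109.6492, 2011.

\bibitem{last17}
G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{valenti14}
M.~C. Valenti, D.~Torrieri, and S.~Talarico, ``A direct approach to computing spatially averaged outage probability,'' arXiv:1404.2380, 2014.

\end{thebibliography}

\end{document}
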